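\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hL}{\mathcal{L}}
\newcommand{\hE}{\mathcal{E}}
\newcommand{\hG}{\mathcal{G}}
\newcommand{\hJ}{\mathcal{J}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Spectrally accurate exponential time differencing schemes that preserve
the maximum principle for the nonlocal Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

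\begin{document}
\maketitle

\begin{abstract}
Du, Ju, Li and Qiao proved that two exponential time differencing (ETD) schemes
for the nonlocal Allen--Cahn equation satisfy the maximum principle for every step size.
Those schemes are of second order in space, and no difference matrix with the same property
is consistent to higher order uniformly in the horizon.
We construct Fourier spectral ETD schemes, of any order $q$ in time,
whose solutions are bounded by $1$ at every point of the domain
and dissipate a discrete energy.
This holds for every kernel, horizon, mesh size and step size, and includes the local equation.
Each time step is an explicit polynomial map, with no cut-off or limiter.
The maximum-norm error is controlled by the error of best trigonometric approximation,
uniformly in the kernel and the horizon.
It is $O(h^k+\tau^q)$ for $C^k$ data with $k\ge2q$, and $O(\e^{-c/h}+\tau^q)$ for analytic data.
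The schemes are asymptotically compatible.
We also show that the rate $h^k$ is optimal, and that no analytic, kernel-independent treatment of
the reaction term can combine the maximum principle with decay of the undiscretized energy.
\end{abstract}

\section{Introduction}

We study the discretization of the nonlocal Allen--Cahn (NAC) problem
\begin{equation}\label{nac}
u_t=\eps^2\hL_\delta u+u-u^3\quad\text{in }\Omega\times(0,T],\qquad u(\cdot,0)=u_0,
\end{equation}
with periodic boundary conditions on $\Omega=(0,2\pi)^d$.
Any other cube reduces to this one by scaling.
Here $\eps>0$ is the interfacial parameter, $\delta>0$ is the horizon, and
\begin{equation}\label{op}
\hL_\delta v(\bx)=\frac12\int_{|\bs|<\delta}\rho_\delta(|\bs|)
\big(v(\bx+\bs)+v(\bx-\bs)-2v(\bx)\big)\,\d\bs .
\end{equation}
The only assumptions on the kernel are
\begin{equation}\label{kernel}
\rho_\delta\ge0,\qquad\int_{|\bs|<\delta}|\bs|^2\rho_\delta(|\bs|)\,\d\bs=2d .
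\end{equation}
We also allow $\delta=0$, with $\hL_0=\Delta$, which is the local Allen--Cahn equation.
Taylor's formula gives, with $C$ depending only on $d$,
\begin{equation}\label{taylor}
\|\hL_\delta v\|_\infty\le C\|v\|_{C^2},\qquad
\|\hL_\delta v-\Delta v\|_\infty\le C\delta^2\|v\|_{C^4}.
\end{equation}
Throughout, $\|\cdot\|_r$ and $(\cdot,\cdot)$ are the $L^r$ norm and the $L^2$ inner product
for the normalized measure $\d\bx/|\Omega|$.

Two features of \eqref{nac} should survive discretization.
One is the \emph{maximum principle}: $\|u_0\|_\infty\le1$ implies $\|u(t)\|_\infty\le1$ for all $t$.
The other is the decay in time of the energy
\begin{equation}\label{energy}
E(u)=\frac14\|u^2-1\|_2^2-\frac{\eps^2}2(u,\hL_\delta u).
\end{equation}
Du, Ju, Li and Qiao \cite{DJLQ19} combined the finite differences of \cite{DTTY19}
with stabilized versions of the ETD1 and ETDRK2 methods of \cite{CM02}.
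They proved the discrete maximum principle for all step sizes $\tau$,
and the maximum-norm error bound $C\e^{t}(h^2+\tau^q)$, $q=1,2$,
for solutions in $C^q([0,T];C^4)$.
They also obtained asymptotic compatibility in the sense of \cite{TD14},
energy decay for ETD1, and an energy bound for ETDRK2.
They asked whether schemes of higher order can preserve the maximum principle.
An abstract version of their theory is given in \cite{DJLQ21}.

Much is now known about the order in time.
Unconditional maximum principles were obtained up to third order in \cite{LLJF21},
for every order by rescaling in \cite{QWZZ24},
and for every order without postprocessing by Quan, Zheng and Zhou \cite{QZZ25}.
Fu and Yang \cite{FY22} proved that ETDRK2 dissipates the energy.
Energy decay at third order is due to \cite{FSY25},
and at every order, under a step restriction depending on the order, to \cite{QWZZ24};
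see also \cite{QZZ26}.

High order in space meets a different obstacle.
The argument of \cite{DJLQ19,DJLQ21} needs a diffusion matrix with nonnegative off-diagonal entries,
and higher order interpolation can destroy this sign condition \cite{DDGGTZ20}.
Shen and Zhang \cite{SZ21} proved a maximum principle for a fourth order scheme for a local equation,
under mesh constraints that include a lower bound on $\tau/h^2$.
Arbitrary order has been reached by cutting off or projecting the solution after each step
\cite{LYZ20,YYZ21,CWZ25}.
Fourier spectral methods are natural for \eqref{nac} and are asymptotically compatible \cite{DY16},
but they can overshoot.
The work closest to ours in this respect is that of Li \cite{Li21} on the local equation.
He gave counterexamples to the strict bound for spectral methods
and proved ``effective'' maximum principles, which allow a small excess.
One can restore bounds by smoothing with a positive kernel,
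as has been done for the Boltzmann equation \cite{PR00}.
By Korovkin's theorem \cite{Ko60}, however, such smoothing is at most second order accurate.

We show that the exact maximum principle is compatible with spectral accuracy.
For each $q\ge1$ we construct an explicit ETD scheme with the following properties.
They hold for all kernels \eqref{kernel} and all $\delta\ge0$,
with no relation among $h$, $\tau$, $\delta$ and $\eps$.
\begin{itemize}
\item[(i)] $|U^n(\bx)|\le1$ for all $n$ and all $\bx\in\Omega$
(Theorems \ref{thm_mp12} and \ref{thm_mpq}).
\item[(ii)] The maximum-norm error is $O(h^k+\tau^q)$ for $u_0\in C^k$, $k\ge2q$,
and $O(\e^{-c/h}+\tau^q)$ for analytic $u_0$ (Theorems \ref{thm_err} and \ref{thm_rates}).
Under the hypotheses of \cite{DJLQ19}, the term $h^2$ becomes $h^4$.
\item[(iii)] A spatial discretization of $E$, independent of $\tau$, is nonincreasing
(Theorems \ref{thm_en12} and \ref{thm_enq}).
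\end{itemize}
We know of no earlier spectrally accurate scheme that satisfies (i) unconditionally
without limiting or projecting at each step, even for $\delta=0$.

The construction starts from the splitting $u-u^3=-2u+f(u)$, where $f(u)=3u-u^3$.
The bound $|f|\le2$, which is what the maximum principle requires,
holds on the whole interval $[-2,2]$.
The \emph{argument} of $f$ may therefore be replaced by any approximation of $u$
that overshoots by at most a factor of two.
A de la Vall\'ee Poussin mean is such an approximation, and it is spectrally accurate.
If its degree is one third of the available degree, the cubic needs no truncation afterwards,
and the diffusion can be treated exactly.
Smoothing inside a nonlinear term goes back to Leray \cite{Le34},
and the behavior of the cubic outside $[-1,1]$ also plays a role in \cite{Li21}.
The new point is that this splitting, with a filter of norm at most two, gives the exact bound.

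Section 2 defines the schemes.
The maximum principle is proved in Section 3,
the error estimates and asymptotic compatibility in Section 4,
and energy stability in Section 5.
Section 6 contains three sharpness results, and Section 7 concludes.

\section{Fully discrete spectral exponential time differencing schemes}

\subsection{Filtered Fourier semi-discretization}

Let $X_N$ be the space of real trigonometric polynomials of degree at most $N$ in each variable.
Its elements are determined by their values on the uniform grid of size $h=2\pi/(2N+1)$.
We write
\[
\B_N=\{v\in X_N:\|v\|_\infty\le1\},\qquad
\hE_K(v)_r=\inf_{w\in X_K}\|v-w\|_r .
\]
The operator $\hL_\delta$ maps $X_N$ into itself, since
$\hL_\delta\e^{\im\bxi\cdot\bx}=-\lambda_\delta(\bxi)\e^{\im\bxi\cdot\bx}$ with
\[
\lambda_\delta(\bxi)=\int_{|\bs|<\delta}\rho_\delta(|\bs|)(1-\cos(\bxi\cdot\bs))\,\d\bs\ge0,
\qquad\lambda_0(\bxi)=|\bxi|^2 .
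\]
For integers $1\le K<M$, the de la Vall\'ee Poussin kernel is
\[
\Psi_{K,M}(x)=\sum_{j\in\mathbb Z}\sigma(j)\e^{\im jx},\qquad
\sigma(j)=\min\Big\{1,\frac{(M-|j|)_+}{M-K}\Big\}.
\]
The following bound is classical. We include its proof because the constant matters.

\begin{lemma}\label{lem_vp}
The mean of $|\Psi_{K,M}|$ over a period is at most $\big(\frac{M+K}{M-K}\big)^{1/2}$.
So is its mean over the points $x-2\pi j/J$, $0\le j<J$, for any $x$ and any $J\ge M+K$.
\end{lemma}

\begin{proof}
Let $d_m(x)=\sin(mx/2)/\sin(x/2)$, so that $d_m^2=\sum_j(m-|j|)_+\e^{\im jx}$. Then
\[
(M-K)\Psi_{K,M}=d_M^2-d_K^2=d_{M+K}\,d_{M-K}.
\]
For $m\le J$, both means of $d_m^2$ equal $m$.
The Cauchy--Schwarz inequality gives the claim.
\end{proof}

Let $P$ be the Fourier multiplier with symbol $\sigma(\xi_1)\cdots\sigma(\xi_d)$.
We require
\begin{equation}\label{KMN}
M\ge5dK,\qquad N\ge3M .
\end{equation}
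Unless stated otherwise, $N\ge15d$, $M=\lfloor N/3\rfloor$ and $K=\lfloor M/(5d)\rfloor$,
so that $K$ is comparable to $1/h$.
By convexity, $d\operatorname{artanh}\frac1{5d}\le\operatorname{artanh}\frac15=\frac12\log\frac32$.
Hence Lemma \ref{lem_vp} and Young's inequality give, for $1\le r\le\infty$,
\begin{equation}\label{Pnorm}
\|Pv\|_r\le\Lambda\|v\|_r,\qquad
\Lambda:=\Big(\frac{M+K}{M-K}\Big)^{d/2}\le\sqrt{3/2}.
\end{equation}
Since $P$ is the identity on $X_K$, we also have
\begin{equation}\label{Pbest}
\|v-Pv\|_r\le(1+\Lambda)\hE_K(v)_r .
\end{equation}

Fix a stabilizing parameter $\kappa\ge2$, as in \cite{DJLQ19}, and set
\begin{equation}\label{defs}
\begin{gathered}
L=\kappa-\eps^2\hL_\delta,\qquad f(w)=3w-w^3,\\
F_0(v)=(\kappa-2)v+f(v),\qquad F(v)=(\kappa-2)v+f(Pv).
\end{gathered}
\end{equation}
Equation \eqref{nac} reads $u_t+Lu=F_0(u)$, that is,
\begin{equation}\label{duhamel}
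u(t+s)=\e^{-sL}u(t)+\int_0^s\e^{-(s-s')L}F_0(u(t+s'))\,\d s' .
\end{equation}
Our semi-discrete problem is
\begin{equation}\label{semi}
\frac{\d U}{\d t}+LU=F(U),\qquad U(t)\in X_N .
\end{equation}
No projection is needed in \eqref{semi}, because $f(PU)\in X_{3M}\subset X_N$.

\subsection{Exponential time differencing}

Let $t_n=n\tau$. The ETD1 and ETDRK2 methods for \eqref{semi} both compute
\begin{equation}\label{etd1}
\widetilde U^{n+1}=\e^{-\tau L}U^n+\int_0^\tau\e^{-(\tau-s)L}F(U^n)\,\d s .
\end{equation}
ETD1 ($q=1$) sets $U^{n+1}=\widetilde U^{n+1}$, and ETDRK2 ($q=2$) sets
\begin{equation}\label{etd2}
U^{n+1}=\e^{-\tau L}U^n+\int_0^\tau\e^{-(\tau-s)L}
\Big[\Big(1-\frac s\tau\Big)F(U^n)+\frac s\tau F(\widetilde U^{n+1})\Big]\,\d s .
\end{equation}

For $q\ge3$ we raise the order by iterating Duhamel's formula, as in \cite{QWZZ24,QZZ25}.
As in space, we approximate the argument of $f$ and not its value.

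\begin{lemma}\label{lem_Q}
There are nodes $s_j\in[0,\tau]$ and polynomials $\ell_j$ of degree less than $5q$, $0\le j\le3q$,
such that $Qv(s):=\sum_j\ell_j(s)v(s_j)$ reproduces all polynomials of degree at most $q$, and
$\sum_j|\ell_j(s)|\le\sqrt{3/2}$ on $[0,\tau]$.
\end{lemma}

\begin{proof}
Put $s(\vartheta)=\tau(1-\cos\vartheta)/2$, $\vartheta_j=2\pi j/(6q)$, $s_j=s(\vartheta_j)$, and
\[
Qv(s(\vartheta))=\frac1{6q}\sum_{j=0}^{6q-1}\Psi_{q,5q}(\vartheta-\vartheta_j)\,v(s_j).
\]
Merge the terms with indices $j$ and $6q-j$, which have the same node.
Each coefficient is then an even trigonometric polynomial of degree less than $5q$,
hence a polynomial in $s$.
The bound follows from Lemma \ref{lem_vp}.
If $v$ has degree at most $q$, the summand has trigonometric degree less than $6q$ in $\vartheta_j$.
The mean over the nodes then equals the mean over a period, which is $v(s(\vartheta))$.
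\end{proof}

The ETDRK$q$ scheme, $q\ge3$, uses $\kappa=2$.
Starting from $V_0(s)\equiv U^n$, define for $l=1,\dots,q$ and $s\in[0,\tau]$
\begin{equation}\label{etdq}
\begin{aligned}
W_l(s)&=(1-\theta)U^n+\theta\,QV_{l-1}(s),\qquad\theta=\min\{1,1/(40\tau)\},\\
V_l(s)&=\e^{-sL}U^n+\int_0^s\e^{-(s-s')L}f(PW_l(s'))\,\d s',
\end{aligned}
\end{equation}
and set $U^{n+1}=V_q(\tau)$.
The factor $\theta$ equals $1$ for $\tau\le1/40$, whatever the order.
It is needed only for energy decay with larger steps.

\subsection{Implementation and initial values}

The operators $P$, $\e^{-sL}$ and $\int_0^s\e^{-(s-s')L}(s')^j\,\d s'$ are Fourier multipliers.
Since $f(PU)\in X_N$, evaluating it at the grid points causes no aliasing.
Thus \eqref{etd1} and \eqref{etd2} are the usual Fourier collocation schemes with $F_0$ replaced by $F$.
In \eqref{etdq}, $f(PW_l(s))$ is a polynomial in $s$ of degree less than $15q$,
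so the integral is computed exactly.
For fixed $q$, one step costs $O(N^d\log N)$ operations once the symbols have been tabulated.

Any $U^0\in\B_N$ is admissible.
For continuous $u_0$ with $\|u_0\|_\infty\le1$, let $I_Nu_0\in X_N$ interpolate $u_0$ on the grid, and take
\begin{equation}\label{init}
U^0=\frac{PI_Nu_0}{\max\{1,\|PI_Nu_0\|_\infty\}}\in\B_N .
\end{equation}
This normalization is made once.
The operator $PI_N$ is the discrete convolution with $\prod_i\Psi_{K,M}(x_i)$,
so its maximum norm is at most $\Lambda$ by Lemma \ref{lem_vp}, and it fixes $X_K$.
The normalization changes $PI_Nu_0$ by $(\|PI_Nu_0\|_\infty-1)_+\le\|PI_Nu_0-u_0\|_\infty$.
Therefore
\begin{equation}\label{initerr}
\|U^0-u_0\|_\infty\le2(1+\Lambda)\hE_K(u_0)_\infty\le5\,\hE_K(u_0)_\infty .
\end{equation}

\section{Discrete maximum principle}

The first lemma is standard. It applies to our schemes because $\hL_\delta$ has not been modified.

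\begin{lemma}\label{lem_semigroup}
For $t\ge0$, $\e^{t\hL_\delta}$ is convolution with a probability measure on the torus.
In particular, $\|\e^{-tL}v\|_r\le\e^{-\kappa t}\|v\|_r$ for $1\le r\le\infty$.
\end{lemma}

\begin{proof}
For an integrable nonnegative kernel $\rho$ of mass $m$, the operator \eqref{op} is $v\mapsto\rho*v-mv$.
Its exponential is convolution with the probability measure $\e^{-mt}\sum_jt^j\rho^{*j}/j!$.
Every symbol $\lambda_\delta$ is a pointwise limit of symbols of such kernels:
remove a shrinking neighborhood of the origin if $\delta>0$, and let the horizon tend to zero if $\delta=0$.
Probability measures on the torus form a weakly compact set,
so the limits $\e^{-t\lambda_\delta(\bxi)}$ are again the Fourier coefficients of one.
\end{proof}

\begin{lemma}\label{lem_f}
We have $|f(a)|\le2$ for $|a|\le2$. Moreover,
\begin{equation}\label{lip}
|f(a)-f(b)|\le3|a-b|\qquad\text{for }|a|\le3/2,\ |b|\le\sqrt{3/2}.
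\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from
\[
2-f(a)=(a-1)^2(2+a),\qquad2+f(a)=(a+1)^2(2-a).
\]
For the second, $f(a)-f(b)=(a-b)\big(3-(a^2+ab+b^2)\big)$, and $0\le a^2+ab+b^2\le6$ in the stated range.
\end{proof}

\begin{theorem}\label{thm_mp12}
Let $\kappa\ge2$ and $U^0\in\B_N$.
For every $\tau>0$, the ETD1 and ETDRK2 schemes satisfy
$\widetilde U^{n+1},U^{n+1}\in\B_N$ for all $n\ge0$.
\end{theorem}

\begin{proof}
If $v\in\B_N$, then $\|Pv\|_\infty\le\Lambda\le2$.
By Lemma \ref{lem_f}, $F(v)\in X_N$ satisfies $\|F(v)\|_\infty\le(\kappa-2)+2=\kappa$.
Suppose that $U^n\in\B_N$.
For any continuous $H:[0,\tau]\to X_N$ with $\|H(s)\|_\infty\le\kappa$, Lemma \ref{lem_semigroup} gives
\begin{equation}\label{basic}
\Big\|\e^{-sL}U^n+\int_0^s\e^{-(s-s')L}H(s')\,\d s'\Big\|_\infty
\le\e^{-\kappa s}+\kappa\int_0^s\e^{-\kappa(s-s')}\,\d s'=1 .
\end{equation}
The choice $H=F(U^n)$ shows that $\widetilde U^{n+1}\in\B_N$.
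The bracket in \eqref{etd2} is then a convex combination of two functions bounded by $\kappa$,
so \eqref{basic} applies to it too. Induction on $n$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm_mpq}
Let $q\ge3$ and $U^0\in\B_N$.
For every $\tau>0$, the ETDRK$q$ scheme satisfies $U^n\in\B_N$ for all $n\ge0$.
In each step, $V_l(s)\in\B_N$ and $\|PW_l(s)\|_\infty\le3/2$ for all $l$ and $s$.
The same is true for any other choice of $\theta\in[0,1]$.
\end{theorem}

\begin{proof}
Suppose that $U^n$ and all $V_{l-1}(s)$ lie in $\B_N$.
Lemma \ref{lem_Q} gives $\|W_l(s)\|_\infty\le\sqrt{3/2}$,
so $\|PW_l(s)\|_\infty\le3/2$ by \eqref{Pnorm}.
Thus $H(s)=f(PW_l(s))$ lies in $X_N$ and is bounded by $2=\kappa$,
and \eqref{basic} yields $V_l(s)\in\B_N$.
Now use induction on $l$ and $n$.
\end{proof}

\section{Error estimates and asymptotic compatibility}

We first bound the error by the best approximation error of the exact solution.
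No spatial regularity is assumed at this point.

\begin{theorem}\label{thm_err}
Let $q\ge1$, $1\le r\le\infty$ and $\|u_0\|_\infty\le1$,
and let the solution of \eqref{nac} belong to $C^q([0,T];L^\infty)$.
Let $U^n$ be given by the scheme of order $q$, with $U^0\in\B_N$.
Then, for all $\tau>0$ and $t_n\le T$,
\begin{equation}\label{err}
\|U^n-u(t_n)\|_r\le\e^{\gamma t_n}
\Big(\|U^0-u_0\|_r+14\sup_{t\le T}\hE_K(u(t))_r+C\tau^q\Big).
\end{equation}
Here $\gamma=3\Lambda-2\in(1,2)$ if $q\le2$, and $\gamma=5$ if $q\ge3$.
The constant $C$ depends only on $q$, $\kappa$ and $\|u\|_{C^q([0,T];L^\infty)}$.
\end{theorem}

\begin{proof}
Put $e_n=\|U^n-u(t_n)\|_r$ and $R=\sup_{t\le T}\|Pu(t)-u(t)\|_r$.
It suffices to show that
\begin{equation}\label{rec}
e_{n+1}\le\e^{\gamma\tau}e_n+\tau(6R+C\tau^q).
\end{equation}
Indeed, $\tau\sum_{j<n}\e^{\gamma j\tau}\le\e^{\gamma t_n}$,
and $6R\le14\sup_t\hE_K(u(t))_r$ by \eqref{Pnorm} and \eqref{Pbest}.

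For $q\le2$ we follow the recursion of \cite{DJLQ19}.
If $v\in\B_N$, then \eqref{lip} and $Pv-u=P(v-u)+(Pu-u)$ give
\begin{equation}\label{Flip}
\|F(v)-F_0(u(t))\|_r\le(\kappa+\gamma)\|v-u(t)\|_r+3R .
\end{equation}
Let $\bar\tau=(1-\e^{-\kappa\tau})/\kappa\le\min\{\tau,1/\kappa\}$.
Subtract \eqref{duhamel} from \eqref{etd1}, and use
$\|F_0(u(t_n+s))-F_0(u(t_n))\|_r\le C\tau$.
For $\tilde e=\|\widetilde U^{n+1}-u(t_{n+1})\|_r$ we obtain
\begin{equation}\label{stage}
\tilde e\le\e^{-\kappa\tau}e_n+\bar\tau\big((\kappa+\gamma)e_n+3R+C\tau\big)
\le(1+\gamma\tau)e_n+\bar\tau(3R+C\tau).
\end{equation}
This proves \eqref{rec} for $q=1$.

For $q=2$, set
\[
\omega=\int_0^\tau\e^{-\kappa(\tau-s)}\frac s\tau\,\d s=\frac{\tau-\bar\tau}{\kappa\tau}\le\frac\tau2 .
\]
The function $F_0(u(t_n+s))$ differs from its linear interpolant on $[0,\tau]$ by at most $C\tau^2$.
By \eqref{etd2}, \eqref{duhamel} and \eqref{Flip},
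\[
e_{n+1}\le\e^{-\kappa\tau}e_n+(\kappa+\gamma)\big((\bar\tau-\omega)e_n+\omega\tilde e\big)
+\tau(3R+C\tau^2).
\]
Insert \eqref{stage}. The coefficient of $e_n$ becomes
\[
1+\gamma\bar\tau+(\kappa+\gamma)\gamma\tau\omega=1+\gamma\tau+\gamma^2\tau\omega\le\e^{\gamma\tau}.
\]
Since $(\kappa+\gamma)\bar\tau\le2$, the additional source term satisfies
$(\kappa+\gamma)\omega\bar\tau(3R+C\tau)\le3\tau R+C\tau^3$.
This gives \eqref{rec}.

Finally let $q\ge3$.
If $\tau>1/40$, then \eqref{err} follows directly from $e_n\le2\le2(40\tau)^q$.
Otherwise $\theta=1$.
Write $u$ for $u(t_n+\cdot)$, and let $\eta_l=\max_{s\le\tau}\|V_l(s)-u(s)\|_r$.
Lemma \ref{lem_Q} and Taylor's formula give $\|Qu-u\|_r\le C\tau^q$. Also,
\[
PW_l-u=PQ(V_{l-1}-u)+P(Qu-u)+(Pu-u).
\]
By Theorem \ref{thm_mpq} we may use \eqref{lip}, and we find
\[
\eta_l\le e_n+\tau\big(\tfrac92\eta_{l-1}+3R+C\tau^q\big),\qquad\eta_0\le e_n+C\tau .
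\]
After $q$ iterations,
\[
e_{n+1}\le\eta_q\le\big(1-\tfrac92\tau\big)^{-1}\big(e_n+\tau(3R+C\tau^q)\big)+C\tau^{q+1}.
\]
For $\tau\le1/40$ we have $(1-\frac92\tau)^{-1}\le\e^{5\tau}\le2$, and \eqref{rec} follows.
\end{proof}

Jackson's theorem \cite{Ti63} states that
$\hE_K(v)_\infty\le C_{d,k}K^{-k}\|v\|_{C^k}$ for periodic $v\in C^k$.
With the initial value \eqref{init}, the hypothesis $u\in C^q([0,T];C^4)$ of \cite{DJLQ19}
therefore gives the error $O(h^4+\tau^q)$.
The next theorem makes assumptions on the initial data only.

\begin{theorem}\label{thm_rates}
Let $u_0$ be periodic with $\|u_0\|_\infty\le1$, and let $U^0$ be given by \eqref{init}.
For all $\tau>0$, the scheme of order $q$ satisfies
\[
\max_{t_n\le T}\|U^n-u(t_n)\|_\infty\le
\begin{cases}
C(h^k+\tau^q)&\text{if }u_0\in C^k,\ k\ge2q,\\
C(\e^{-c/h}+\tau^q)&\text{if $u_0$ is real analytic.}
\end{cases}
\]
The constants $C,c>0$ are independent of $h$, $\tau$, $\delta$ and the kernel,
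and are uniform for $\eps\le1$.
\end{theorem}

\begin{proof}
Let $g(u)=u-u^3$. We use the integral equation
\begin{equation}\label{mild}
u(t)=\e^{t\eps^2\hL_\delta}u_0+\int_0^t\e^{(t-s)\eps^2\hL_\delta}g(u(s))\,\d s .
\end{equation}
By Lemma \ref{lem_semigroup}, the semigroup is contractive on $C^k$, so \eqref{mild} is locally solvable there.
For $1\le|\beta|\le k$, $\partial^\beta g(u)$ is $g'(u)\partial^\beta u$ plus a polynomial in lower derivatives,
and $|g'(u)|\le2$.
Gronwall's inequality and induction on $|\beta|$ bound $\|u(t)\|_{C^k}$ on $[0,T]$
in terms of $d$, $k$, $T$ and $\|u_0\|_{C^k}$.
By \eqref{taylor}, $\hL_\delta$ maps $C^{j+2}$ to $C^j$ with a bound independent of the kernel.
Differentiating \eqref{nac} in time thus bounds $u$ in $C^q([0,T];L^\infty)$ when $k\ge2q$.
The first estimate now follows from Theorem \ref{thm_err}, \eqref{initerr} and Jackson's theorem.

If $u_0$ is analytic, choose $b>0$ so that it extends holomorphically to a neighborhood of
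the strip $\{\bx+\im\by:|\by|\le b\}$, with $|u_0(\bx+\im\by)-u_0(\bx)|\le\frac12\e^{-13T}$ on the strip.
The semigroup averages real translations.
It is therefore contractive on the Banach algebra of periodic functions
that are continuous on the strip and holomorphic inside, and \eqref{mild} is locally solvable in this algebra.
We have $|g'(z)|\le13$ for $|z|\le2$.
As long as $|u|\le2$ on the strip, Gronwall's inequality gives $|u(\bx+\im\by,t)-u(\bx,t)|\le\frac12$,
and hence $|u|\le\frac32$.
The solution thus extends to $[0,T]$ with this bound.
Its Fourier coefficients are at most $\frac32\e^{-b|\bxi|}$ in modulus,
so $\hE_K(u(t))_\infty\le C\e^{-bK/2}$. This gives the second estimate.
\end{proof}

\begin{theorem}[Asymptotic compatibility]
Let $\varphi$ solve the local Allen--Cahn equation with $\varphi(0)=u_0\in C^k$,
where $k\ge\max\{4,2q\}$ and $\|u_0\|_\infty\le1$.
Then the scheme of order $q$ with initial value \eqref{init} satisfies
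\[
\max_{t_n\le T}\|U^n-\varphi(t_n)\|_\infty\le C(\delta^2+h^k+\tau^q),
\]
with $C$ independent of $\delta$, $h$, $\tau$ and the kernel.
For analytic $u_0$, one may replace $h^k$ by $\e^{-c/h}$.
\end{theorem}

\begin{proof}
The difference $z=u-\varphi$ vanishes at $t=0$ and solves
\[
z_t+Lz=F_0(u)-F_0(\varphi)+\eps^2(\hL_\delta-\Delta)\varphi .
\]
The function $F_0$ has Lipschitz constant $\kappa+1$ on $[-1,1]$,
and $\varphi$ is bounded in $C^4$ by the preceding proof.
Lemma \ref{lem_semigroup}, \eqref{taylor} and Gronwall's inequality give
$\|z(t)\|_\infty\le C\e^t\delta^2$. Now apply Theorem \ref{thm_rates}.
\end{proof}

\begin{remark}
For $q\le2$, the growth factor $\e^{t_n}$ of \cite{DJLQ19} can be recovered at the price of a logarithm.
Take $K$ comparable to $M/\log N$, subject to \eqref{KMN}, so that $\gamma=1+O(1/\log N)$.
For $u\in C^q([0,T];C^4)$ the error is then at most $C\e^{t_n}(h^4\log^4N+\tau^q)$,
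where $C$ depends on $T$ only through the norm of $u$.
This follows from \eqref{err} if $t_n\le4\log N$, and from the trivial bound $2$ otherwise.
\end{remark}

\begin{remark}
Theorem \ref{thm_err} also covers discontinuous solutions.
For a fixed integrable kernel, $\hL_\delta$ is bounded on $L^\infty$, so $u$ is smooth in time.
If $u_0$ has bounded variation, then \eqref{duhamel} gives
$\|u(\cdot+\by,t)-u(\cdot,t)\|_1\le C\e^t|\by|$.
The nonnegative Jackson kernel of degree at most $K$ has first absolute moment $O(h)$,
so convolution with it approximates $u(t)$ to $O(h)$ in $L^1$.
Taking this convolution of $u_0$ as $U^0$, we get the $L^1$ error $O(h+\tau^q)$,
and $U^n$ never leaves $[-1,1]$ near the jumps.
\end{remark}

\section{Discrete energy stability}

Let $L_2=2-\eps^2\hL_\delta$, and define
\begin{equation}\label{Eh}
E_h(v)=E(Pv)+\frac12\big(Pv,L_2(v-Pv)\big).
\end{equation}
This functional depends on neither $\tau$ nor $\kappa$, and it equals $E$ on $X_K$.
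The symbol of $P$ lies in $[0,1]$, so $E_h(v)\ge E(Pv)\ge0$. Moreover,
\[
E_h(v)-E(v)=\frac14\|(Pv)^2-1\|_2^2-\frac14\|v^2-1\|_2^2
+\Big(Pv+\frac{\eps^2}2\hL_\delta v,\ v-Pv\Big),
\]
which is $O(\hE_K(v)_\infty)$ on bounded subsets of $C^2$.
Thus $E_h$ is a spectrally accurate discretization of $E$.

We use the semi-inner product $\ip vw=(Pv,w)$ and its seminorm $|v|_P$.
Then $\|Pv\|_2\le|v|_P\le\|v\|_2$.
All operators below are Fourier multipliers with real even symbols.
They are symmetric for $\ip\cdot\cdot$, and inequalities between symbols pass to the quadratic forms.

\begin{lemma}\label{lem_en}
If $U$ and $U+a$ belong to $\B_N$, then
\[
E_h(U+a)-E_h(U)\le\ip{LU-F(U)}a+\tfrac78\ip{La}a .
\]
\end{lemma}

\begin{proof}
With $G(w)=\frac32w^2-\frac14w^4$, so that $G'=f$, we have
$E_h(v)=\frac12\ip{L_2v}v-(G(Pv),1)+\frac14$.
On $[-\Lambda,\Lambda]$ we have $-G''\le3(\Lambda^2-1)$. Taylor's formula gives
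\begin{equation}\label{entaylor}
E_h(U+a)-E_h(U)\le\ip{L_2U-f(PU)}a+\tfrac12\ip{L_2a}a+\tfrac32(\Lambda^2-1)|a|_P^2 .
\end{equation}
It remains to note that $L_2U-f(PU)=LU-F(U)$, that $L_2\le L$,
and that $\frac32(\Lambda^2-1)\le\frac34\le\frac38L$.
\end{proof}

Put $S(s)=\int_0^s\e^{-s'L}\,\d s'$ and $S=S(\tau)$. Then $0<S\le\tau$ and $S^{-1}\ge L$.
The ETD1 increment is
\begin{equation}\label{a}
a:=\widetilde U^{n+1}-U^n=S\big(F(U^n)-LU^n\big).
\end{equation}
The next proof is the argument of \cite{DJLQ19} for ETD1 and of \cite{FY22} for ETDRK2,
carried out with $\ip\cdot\cdot$.

\begin{theorem}\label{thm_en12}
Let $\kappa\ge2$ and $U^0\in\B_N$.
For every $\tau>0$, the ETD1 and ETDRK2 schemes satisfy $E_h(U^{n+1})\le E_h(U^n)$ for all $n\ge0$.
\end{theorem}

\begin{proof}
Let $B=S^{-1}-L\ge0$. Theorem \ref{thm_mp12}, Lemma \ref{lem_en} and \eqref{a} give
\[
E_h(\widetilde U^{n+1})-E_h(U^n)\le-\ip{Ba}a\le0,
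\]
which settles ETD1. For ETDRK2,
\[
b:=U^{n+1}-\widetilde U^{n+1}=S_2\big(F(\widetilde U^{n+1})-F(U^n)\big),\qquad
S_2=\int_0^\tau\e^{-(\tau-s)L}\frac s\tau\,\d s,
\]
and $0<S_2\le S$. Hence $L\widetilde U^{n+1}-F(\widetilde U^{n+1})=-Ba-S_2^{-1}b$.
A second application of Lemma \ref{lem_en} yields
\[
E_h(U^{n+1})-E_h(\widetilde U^{n+1})\le-\ip{Ba}b-\ip{Bb}b .
\]
Adding the two estimates, we obtain
$E_h(U^{n+1})-E_h(U^n)\le-\big(\ip{Ba}a+\ip{Ba}b+\ip{Bb}b\big)\le0$.
\end{proof}

For higher orders we compare the step with the ETD1 step, an idea taken from \cite{QWZZ24}.
The bound in Lemma \ref{lem_Q} makes the comparison uniform in $q$.

\begin{theorem}\label{thm_enq}
Let $q\ge3$ and $U^0\in\B_N$.
For every $\tau>0$, the ETDRK$q$ scheme \eqref{etdq} satisfies $E_h(U^{n+1})\le E_h(U^n)$ for all $n\ge0$.
\end{theorem}

\begin{proof}
Let $a$ be as in \eqref{a}, and set
\[
H_l(s)=f(PW_l(s))-f(PU^n),\qquad m_l=\max_{s\le\tau}|V_l(s)-U^n|_P .
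\]
We have $W_l-U^n=\theta Q(V_{l-1}-U^n)$.
By Theorem \ref{thm_mpq}, \eqref{lip} and Lemma \ref{lem_Q},
\[
|H_l(s)|_P\le\|H_l(s)\|_2\le3|W_l(s)-U^n|_P\le4\theta m_{l-1}.
\]
Furthermore,
\[
V_l(s)-U^n=S(s)S^{-1}a+\int_0^s\e^{-(s-s')L}H_l(s')\,\d s' .
\]
Since $0\le S(s)\le S$ and $4\theta\tau\le\frac1{10}$, it follows that
$m_l\le|a|_P+\frac1{10}m_{l-1}$.
As $m_0=0$, we get $m_l\le\frac{10}9|a|_P$ for every $l$.

Write $U^{n+1}-U^n=a+b$ with $b=\int_0^\tau\e^{-(\tau-s)L}H_q(s)\,\d s$,
and let $|v|_*^2=\ip{S^{-1}v}v$.
For each Fourier coefficient, the Cauchy--Schwarz inequality gives
$|\hat b|^2\le S\int_0^\tau|\widehat H_q(s)|^2\,\d s$, where $S$ stands for its symbol.
Using also $|a|_P\le\sqrt\tau\,|a|_*$, we find
\[
|b|_*\le\sqrt\tau\max_s|H_q(s)|_P\le\tfrac{40}9\theta\tau|a|_*\le\tfrac19|a|_* .
\]
Therefore $|b|_*\le\frac18|a+b|_*$. By Lemma \ref{lem_en}, \eqref{a} and $L\le S^{-1}$,
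\begin{align*}
E_h(U^{n+1})-E_h(U^n)&\le-\ip{S^{-1}a}{a+b}+\tfrac78|a+b|_*^2\\
&=\ip{S^{-1}b}{a+b}-\tfrac18|a+b|_*^2\le0 .\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem_cheap}
For ETD1 and ETDRK2 the ratio $M/K$ can be reduced.
The proof of Theorem \ref{thm_mp12} uses only $\Lambda\le2$.
The proof of Theorem \ref{thm_en12} uses Lemma \ref{lem_en} only with $1$ in place of $\frac78$,
and by \eqref{entaylor} this version holds whenever $2\kappa\ge3\Lambda^2-1$.
In two dimensions, for example, both theorems hold with $M=3K$ and $\kappa=11/2$.
\end{remark}

\section{Sharpness of the results}

We first explain why a better difference matrix could not have given these results.
The argument is the familiar one for monotone approximations of the Laplacian.

\begin{proposition}
Let $D_h$ be a matrix with zero row sums on the uniform periodic grid of size $h\le\pi$.
Suppose that the ETD1 or ETDRK2 scheme of \cite{DJLQ19}, with diffusion matrix $D_h$,
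preserves the nodal bound $1$ for all small $\tau$.
If $\delta\le h/2$, there is a trigonometric polynomial $v\in\B_2$ with
$|D_hv(\bm0)-\hL_\delta v(\bm0)|\ge h^2/\pi^4$.
\end{proposition}

\begin{proof}
Let $U^0$ equal $0$ at node $j$ and $1$ elsewhere.
For $i\ne j$ we get $U^1_i=1-\tau\eps^2(D_h)_{ij}+O(\tau^2)$, so $(D_h)_{ij}\ge0$.
Put $\zeta(x)=\sin^2(x/2)$ and $v(\bx)=\zeta(x_1)(\zeta(x_1)-\zeta(h))$.
Then $v(\bm0)=0$ and $v\ge0$ on the grid, so $D_hv(\bm0)\ge0$.
For $|s_1|\le h/2$ we have $s_1^2/\pi^2\le\zeta(s_1)\le\zeta(h)/2$.
By \eqref{kernel}, $\hL_\delta v(\bm0)\le-\zeta(h)/\pi^2\le-h^2/\pi^4$.
For $\delta=0$, use $\Delta v(\bm0)=-\zeta(h)/2$.
\end{proof}

Next, no method with values in $X_N$ has a better spatial order than that of Theorem \ref{thm_rates}.

\begin{proposition}
Fix $\eps$, $T$, an integrable kernel and $k\ge1$.
There is $c>0$ such that, for all large $N$, some $u_0$ whose derivatives of orders $0,\dots,k$
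are bounded by $1$ satisfies $\hE_N(u(t))_\infty\ge ch^k$ for every $t\in[0,T]$.
\end{proposition}

\begin{proof}
Take $u_0=\alpha\cos((N+1)x_1)$ with $\alpha=(N+1)^{-k}$.
By \eqref{duhamel}, $\|u(t)\|_\infty\le\alpha\e^t$.
The coefficient $y(t)=2(u(t),\cos((N+1)x_1))$ satisfies $y(0)=\alpha$ and
$y'=(1-\eps^2\lambda)y+O(\alpha^3)$, where $0\le\lambda\le2\int\rho_\delta(|\bs|)\,\d\bs$.
So $y\ge c\alpha$ on $[0,T]$ for large $N$.
This coefficient vanishes on $X_N$, whence $\hE_N(u(t))_\infty\ge y(t)/2$.
\end{proof}

Finally, one may ask for decay of $E(U^n)$ itself.
The spectral Galerkin semi-discretization dissipates $E$, but violates the maximum principle.
The next theorem shows that no other analytic treatment of the reaction term achieves both.
Letting $\tau\to0$ extends the conclusion to every consistent one-step time discretization.

\begin{theorem}
Let $N\ge1$ and $\delta>0$.
Let $\hG:X_N\to X_N$ be real analytic and independent of $\eps$ and of the kernel.
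It is impossible that, for all $\eps>0$ and all kernels \eqref{kernel}, every solution of
\[
\frac{\d U}{\d t}=\eps^2\hL_\delta U+\hG(U),\qquad U(0)\in\B_N,
\]
stays in $\B_N$ and has nonincreasing energy $E(U(t))$.
\end{theorem}

\begin{proof}
Suppose that both properties hold.
Let $\hJ=\{1,3,\dots,m\}$ be the set of odd integers in $[1,N]$,
and let $Y$ be the span of $\cos jx_1$, $j\in\hJ$.
Write $v_j=2(v,\cos jx_1)$ and $g(v)=v-v^3$.

\emph{Step 1: the available symbols.}
As $\eps$ and the kernel vary, the vectors $\nu=(\eps^2\lambda_\delta(j,0,\dots,0))_{j\in\hJ}$
form a convex cone $\Gamma\subset\mathbb R^{\hJ}$.
If $(\beta_j)$ is orthogonal to $\Gamma$,
the spherical means of $\sum_j\beta_j(1-\cos js_1)$ vanish for all radii below $\delta$.
Expanding in the radius gives $\sum_j\beta_jj^{2i}=0$ for all $i\ge1$, so $\beta=0$.
Thus $\Gamma$ has nonempty interior, which is dense in $\overline\Gamma$.
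Concentrating the kernel at the origin shows that $(j^2)_j\in\overline\Gamma$.
Hence $\Gamma$ has an interior point $\mu$ with $\mu_1=1$ and $\mu_j>1$ for $j\ge3$.

\emph{Step 2: an open set of Galerkin equilibria.}
Let $O$ consist of those $v\in Y$ for which $\|v\|_\infty<1$, all $v_j$ with $j\in\hJ$ are nonzero,
and $(g(v)_j/v_j)_{j\in\hJ}$ is interior to $\Gamma$. This set is open in $Y$.
To see that it is nonempty, put $c_1=1$ and
\[
c_j=-\frac1{4(\mu_j-1)}\sum_{j_1+j_2+j_3=j}c_{j_1}c_{j_2}c_{j_3},\qquad j\ge3,
\]
with all indices in $\hJ$.
By induction, $c_j$ is nonzero and has the sign $(-1)^{(j-1)/2}$.
For $v=\sum_jc_j\alpha^j\cos jx_1$ we have
\[
(v^3)_j=\frac{\alpha^j}4\sum_{j_1+j_2+j_3=j}c_{j_1}c_{j_2}c_{j_3}+O(\alpha^{j+2}).
\]
So $g(v)_j/v_j\to\mu_j$ as $\alpha\to0$, and $v\in O$ for small $\alpha>0$.

\emph{Step 3: energy decay determines $\hG$.}
If $v\in Y$, the $L^2$ projection of $g(v)$ onto $X_N$ lies in $Y$.
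For the solution with $U(0)=v$ we therefore have
\[
\frac{\d}{\d t}E(U)\Big|_{t=0}
=-\frac12\sum_{j\in\hJ}\big(g(v)_j-\nu_jv_j\big)\big(\hG(v)_j-\nu_jv_j\big).
\]
For $v\in O$ and small $\eta\in(0,1)$, we can choose $\nu\in\Gamma$ with
$g(v)_j-\nu_jv_j=\eta\,(g(v)_j-\hG(v)_j)$ for all $j\in\hJ$.
The derivative then equals $\frac12\eta(1-\eta)\sum_j(g(v)_j-\hG(v)_j)^2$.
It cannot be positive, so $\hG(v)_j=g(v)_j$ for $v\in O$ and $j\in\hJ$.
By analyticity, this holds for all $v\in Y$.

\emph{Step 4: the bound fails.}
Take $U(0)=\cos mx_1$. By Step 3, $U_m(0)=1$ and $U_m'(0)=\frac14-\nu_m$,
which is positive for small $\eps$.
On the other hand, since $3m>N$, the coefficient $U_m$ of any $U\in X_N$
is the mean over $x_2,\dots,x_d$ of
\[
\frac1{2m}\sum_{i=0}^{2m-1}(-1)^iU(i\pi/m,x_2,\dots,x_d).
\]
Hence $\|U(t)\|_\infty\ge U_m(t)>1$ for small $t>0$, a contradiction.
\end{proof}

\section{Conclusions}

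Filtering the argument of $3u-u^3$ gives Fourier ETD schemes for the NAC equation
that keep the unconditional maximum principle and the asymptotic compatibility of \cite{DJLQ19},
dissipate a discrete energy, and converge spectrally in space and with any prescribed order in time.
No additional assumption on the kernel or on the discretization parameters is needed.

The results have some limitations.
The filter leaves only a fixed fraction of the modes unchanged,
and we have not optimized this fraction beyond Remark \ref{rem_cheap}.
We report no numerical experiments, so practical efficiency remains to be tested.
For $q\ge3$ and $\tau>1/40$, our proof of energy decay relies on the factor $\theta$ in \eqref{etdq}.
Finally, the construction uses periodicity and the polynomial form of the reaction term.
Logarithmic potentials and nonlocal volume constraints would need further work.

\end{document}
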